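\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of scattering for the radial INLS]
{A monotonicity formula and a short proof of scattering for the radial
inhomogeneous nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that radial solutions of
\[
iu_t+\Delta u+|x|^{-b}|u|^{p-1}u=0
\]
lying below the ground state scatter in $H^1$, for all $N>2$, $0\le b<2$ and
$0<s_c<1$. For $N\ge3$, one explicit weight makes the Morawetz functional of such
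a solution both bounded and monotone. It follows that the potential
$|x|^{-b}|u|^{p-1}$ tends to zero in $L^{N/2}$, and a linear estimate then gives
scattering. This removes the need for concentration-compactness, Tao's criterion
and small data theory. No derivative of the nonlinearity is estimated, so the
strongly singular range $N=3$, $3/2\le b<2$ is included. An appendix treats
non-integer $N>2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of solutions to the focusing
inhomogeneous nonlinear Schr\"odinger equation (INLS)
\begin{equation}\label{INLS}
\begin{cases}
iu_t+\Delta u+|x|^{-b}|u|^{p-1}u=0,\\
u(0)=u_0\in H^1(\R^N).
\end{cases}
\end{equation}
Our standing assumptions are
\begin{equation}\label{range}
N>2,\qquad 0\le b<2,\qquad 1+\frac{4-2b}{N}<p<1+\frac{4-2b}{N-2}.
\end{equation}
The classical NLS is the case $b=0$. The bounds on $p$ say that the
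scale-invariant Sobolev exponent $s_c=\frac N2-\frac{2-b}{p-1}$ lies in $(0,1)$.

The local theory is due to Ginibre and Velo and to Kato for $b=0$ (see
\cite[Chapter 4]{Caz}), and to Genoud and Stuart \cite{GS} for $0<b<2$. It
provides a unique maximal solution $u\in C(I,H^1)\cap C^1(I,H^{-1})$, which is
radial if $u_0$ is, and global if it remains bounded in $H^1$. The mass and the
energy,
\[
M[u]=\int|u|^2,\qquad E[u]=\frac12\int|\nabla u|^2-\frac{P(u)}{p+1},
\qquad\text{where } P(u)=\int|x|^{-b}|u|^{p+1},
\]
are constant in time. The threshold for scattering is set by the \emph{ground
state} $Q$, the positive radial $H^1$ solution of $\Delta Q-Q+|x|^{-b}Q^p=0$ (see
\cite{GS,Kwong,Yan} for existence and uniqueness).

We first state the criterion through which scattering will be obtained.

\begin{theorem}[Scattering criterion]\label{criterion}
Assume \eqref{range}. Let $u$ be a radial solution to \eqref{INLS} on
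$[0,+\infty)$, bounded in $H^1$, such that
\begin{equation}\label{decay}
\lim_{t\to+\infty}\int_{|x|\le\rho}|u(x,t)|^2\,dx=0\qquad\text{for every }\rho>0.
\end{equation}
Then $u$ scatters forward in time: for some $u_+\in H^1$ we have
$\|u(t)-e^{it\Delta}u_+\|_{H^1}\to0$ as $t\to+\infty$.
\end{theorem}

Hypothesis \eqref{decay} asks for a true limit, whereas Tao's criterion
\cite{Tao} asks only for a small $\liminf$. This makes Theorem \ref{criterion}
much easier to prove. Our main observation is that, below the ground state, the
Virial identity gives the true limit directly. The outcome is a new proof of the
main theorem of Campos \cite{Campos}.

\begin{theorem}\label{main}
Assume \eqref{range}, and let $u_0\in H^1_{rad}$ satisfy
\begin{equation}\label{below}
M[u_0]^{\frac{1-s_c}{s_c}}E[u_0]<M[Q]^{\frac{1-s_c}{s_c}}E[Q],\qquad
\|u_0\|_{L^2}^{\frac{1-s_c}{s_c}}\|\nabla u_0\|_{L^2}
<\|Q\|_{L^2}^{\frac{1-s_c}{s_c}}\|\nabla Q\|_{L^2}.
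\end{equation}
Then the solution to \eqref{INLS} is global and scatters in $H^1$ as
$t\to\pm\infty$.
\end{theorem}

\begin{re}
For $b=0$ the theorem goes back to \cite{HR,DHR,FXC,Guevara}, and for a smaller
range of $b>0$ to Farah and Guzm\'an \cite{FG}; see \cite{CFGM} for non-radial
data. These papers follow the concentration-compactness method of Kenig and Merle
\cite{KM}. Theorem \ref{main} is stated in \cite{Campos} for all $b<2$, but the
nonlinear estimates there assume $b<\min\{N/2,2\}$. The proof below also covers
the remaining range, which for integer $N$ is $N=3$, $3/2\le b<2$.
\end{re}

\begin{re}
The simplest earlier proofs known to us follow Dodson and Murphy \cite{DM}. They
include \cite{Arora,Campos} and, for non-radial data and $b>0$, those of Murphy
\cite{Murphy} and of Campos and Cardoso \cite{CC}. In these works the Virial and
Morawetz weights are glued at $|x|\sim R$, as in \cite{OT}. The resulting errors
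are small but are not shown to be integrable in time, so local decay is obtained
only along a sequence of times. Tao's criterion makes up for this. It requires
separate dispersive estimates on the recent and distant past, followed by a small
data theory with its own nonlinear estimates.

With our weight, each error either has a good sign or is absorbed by the main
term (Proposition \ref{monotone}), and for $N\ge3$ all of those later steps
disappear. Besides the local theory, we quote only the sharp Gagliardo--Nirenberg
inequality, the $L^2$ Strichartz estimates, and the Hardy, Sobolev and Strauss
inequalities.
\end{re}

\begin{re}
Several ingredients are borrowed. Applying the sharp Gagliardo--Nirenberg
inequality to a localized copy of $u$ comes from \cite{DM}. Writing the Virial
weight as $a''=w^2$, passing to the unknown $wu$ and absorbing nonlinear errors in
$\|\nabla(wu)\|_{L^2}^2$ is a technique of Kowalczyk, Martel and Mu\~noz
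\cite[Section 3]{KMM}, who use it for small perturbations of one-dimensional
solitons. Deducing scattering from decay is the classical scheme for defocusing
equations \cite{LS,GV}. Trading space regularity for time regularity goes back to
Kato \cite{Kato}, and to Pecher \cite{Pecher} for fractional orders. What we have
not found in the literature is the weight \eqref{weight} and the monotonicity that
it yields up to the ground state threshold.
\end{re}

\begin{re}
For radial functions, \cite{Campos} allows $N$ to be a real parameter. In the body
of this note $N\ge3$ is an integer. Non-integer $N$ is treated in Appendix
\ref{app}, where the range $2<N<3$ needs one additional argument.
\end{re}

Section \ref{sec2} fixes notation and bounds the potential $|x|^{-b}|u|^{p-1}$.
Theorem \ref{criterion} is proved in Section \ref{sec3}. Section \ref{sec4}
contains the monotonicity formula and the proof of Theorem \ref{main}.

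\section{Notation and basic estimates}\label{sec2}

We write $r=|x|$, $\|\cdot\|_\ell=\|\cdot\|_{L^\ell(\R^N)}$ and
$2^*=\frac{2N}{N-2}$. The exponent conjugate to $\ell$ is $\ell'$. Implicit
constants may depend on $N$, $p$, $b$ and on the solution under study, but not on
time or on the parameters $h$ and $R$ used below. Set
\[
V_f=r^{-b}|f|^{p-1},\qquad B=\frac{N(p-1)}2+b,\qquad A=p+1-B.
\]
For a solution $u$ we abbreviate $V(t)=V_{u(t)}$, so that $iu_t+\Delta u=-Vu$. The
condition $0<s_c<1$ will be used in the form
\begin{equation}\label{AB}
B-2=s_c(p-1)>0,\qquad A=(1-s_c)(p-1)>0.
\end{equation}

\subsection{Strichartz estimates}

Call $(q,\ell)$ \emph{admissible} if $2\le q\le\infty$ and
$\frac2q+\frac N\ell=\frac N2$, and put
$\|z\|_{S(I)}=\|z\|_{L^\infty_IL^2_x}+\|z\|_{L^2_IL^{2^*}_x}$. By Keel and Tao
\cite{KT}, for every admissible pair, every interval $I$ and every $t_0\in I$,
\begin{equation}\label{Str}
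\|z\|_{S(I)}\lesssim\|z(t_0)\|_2+\|iz_t+\Delta z\|_{L^{q'}_IL^{\ell'}_x}.
\end{equation}

\subsection{Other useful estimates}

We use the Hardy and Sobolev inequalities
$\|f/r\|_2+\|f\|_{2^*}\lesssim\|\nabla f\|_2$ and, for radial $f$, the pointwise
bounds (see Strauss \cite{Strauss})
\begin{equation}\label{radial}
r^{\frac{N-2}2}|f(r)|+r^{\frac{N-1}2}|f(r)|\lesssim\|f\|_{H^1}.
\end{equation}
These follow by integrating $\partial_rf$ and $\partial_r|f|^2$ over $(r,\infty)$
and applying Cauchy--Schwarz.

The sharp Gagliardo--Nirenberg inequality (Weinstein \cite{Wein} for $b=0$, Farah
\cite[Theorem 1.2]{Farah} for $b>0$) states that $Q$ maximizes
$P(f)/(\|f\|_2^A\|\nabla f\|_2^B)$ over $H^1\setminus\{0\}$. Moreover,
$\frac B{p+1}P(Q)=\|\nabla Q\|_2^2$. By \eqref{AB}, the inequality can therefore
be written as
\begin{equation}\label{GN}
\frac{B}{p+1}P(f)\le y(f)^{B-2}\|\nabla f\|_2^2,\qquad
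y(f):=\frac{\|f\|_2^{(1-s_c)/s_c}\|\nabla f\|_2}{\|Q\|_2^{(1-s_c)/s_c}\|\nabla Q\|_2},
\end{equation}
with equality for $f=Q$.

The only other nonlinear estimate we need says that $V_f$ belongs to $L^{N/2}$
with some room to spare.

\begin{lem}\label{potential}
There are $\epsilon\in(0,1)$ and $m\in(N/2,N)$, depending on $N,p,b$, such that,
uniformly for $f$ in any bounded subset of $H^1_{rad}$,
\begin{equation}\label{Vbound}
\|r^\epsilon V_f\|_{N/2}+\|V_f\|_m\lesssim1.
\end{equation}
If $f_n$ is bounded in $H^1_{rad}$ and $f_n\to0$ in $L^2_{loc}$, then
$\|V_{f_n}\|_{N/2}\to0$.
\end{lem}

\begin{proof}
For $r\le1$, \eqref{radial} gives $V_f\lesssim r^{-b-(N-2)(p-1)/2}=r^{A-2}$. For
$r\ge1$ it gives $V_f\lesssim1$ and, by Young's inequality,
\[
V_f^{N/2}=|f|^{B-2}\,(r^{-N})^{\frac b2}(|f|^2)^{1-\frac b2}
\lesssim r^{-\kappa}\,(r^{-N}+|f|^2),\qquad \kappa=\tfrac12(N-1)(B-2)>0.
\]
Thus \eqref{Vbound} holds as soon as $\epsilon N/2<\kappa$ and $(2-A)m<N$, which
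can be arranged by \eqref{AB}. For the last claim, $V_{f_n}\to0$ in
$L^{N/2}(r\le\rho)$ by dominated convergence in measure, while
$\|V_{f_n}\|_{L^{N/2}(r>\rho)}\lesssim\rho^{-\epsilon}$ by \eqref{Vbound}.
\end{proof}

\section{Proof of the scattering criterion}\label{sec3}

\begin{proof}[Proof of Theorem \ref{criterion}]
We must show that $\psi(t)=e^{-it\Delta}u(t)$ converges in $H^1$. Applying
\eqref{Str} to $u-e^{i(\cdot-t)\Delta}u(t)$ gives, for $h>0$ and any admissible
pair,
\begin{equation}\label{psi}
\|\psi(t+h)-\psi(t)\|_2\lesssim\|Vu\|_{L^{q'}_{[t,t+h]}L^{\ell'}_x}.
\end{equation}

\textbf{Step 1. Convergence in $L^2$.}
Let $z$ be either $u$ or $u(\cdot+h)-u$, with $h>0$. Since
\begin{equation}\label{diff}
|V_ff-V_gg|\le p\,(V_f+V_g)|f-g|,
\end{equation}
H\"older's inequality and \eqref{Str} with $(q,\ell)=(2,2^*)$ yield
\[
\|z\|_{S([T,T'])}\lesssim\|z(T)\|_2+\sup_{t\ge T}\|V(t)\|_{N/2}\,\|z\|_{S([T,T'])}.
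\]
The left side is finite because $u$ is bounded in $H^1$. By \eqref{decay} and
Lemma \ref{potential}, $\|V(t)\|_{N/2}\to0$. So we can fix $T$, independent of
$h$, for which the last term is absorbed. Letting $T'\to\infty$, we get
\begin{equation}\label{z}
\|z\|_{S([T,\infty))}\lesssim\|z(T)\|_2.
\end{equation}
The choice $z=u$ shows that $Vu\in L^2_{[T,\infty)}L^{(2^*)'}_x$. By \eqref{psi},
$\psi(t)$ converges in $L^2$ to some $u_+$, and $u_+\in H^1$ since $\psi$ is
bounded in $H^1$.

\textbf{Step 2. Convergence in $H^1$.}
Let $D_h=e^{ih\Delta}-1$. The symbol
\[
\int_0^1|e^{-ih|\xi|^2}-1|^2\,\frac{dh}{h^2}
=|\xi|^2\int_0^{|\xi|^2}|e^{-is}-1|^2\,\frac{ds}{s^2}
\]
is $\lesssim|\xi|^2$ for all $\xi$, and $\gtrsim|\xi|^2$ for $|\xi|\ge1$. By
Plancherel,
\begin{equation}\label{norm}
\|f\|_{H^1}^2\simeq\|f\|_2^2+\int_0^1\|D_hf\|_2^2\,\frac{dh}{h^2}.
\end{equation}
Take $m$ from Lemma \ref{potential}, and define $(q,\ell)$ by
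$\frac1{\ell'}=\frac1m+\frac1{2^*}$ and $\frac1{q'}=\beta:=\frac32-\frac N{2m}$.
This pair is admissible, and $\beta>\frac12$. Since
$\|Vu\|_{\ell'}\le\|V\|_m\|u\|_{2^*}\lesssim1$, the right side of \eqref{psi} is
$O(h^\beta)$. Combining this with \eqref{z} for $z=u(\cdot+h)-u$, we find, for all
$t\ge T$,
\begin{align*}
\|D_h\psi(t)\|_2=\|e^{ih\Delta}u(t)-u(t)\|_2
&\lesssim\|u(t+h)-u(t)\|_2+h^\beta\\
&\lesssim\|u(T+h)-u(T)\|_2+h^\beta
\lesssim\|D_hu(T)\|_2+h^\beta.
\end{align*}
The last expression does not depend on $t$, and it belongs to
$L^2((0,1),dh/h^2)$ by \eqref{norm} and $\beta>\frac12$. By Step 1 it also bounds
$\|D_hu_+\|_2$, and $\|D_h(\psi(t)-u_+)\|_2\to0$ for each $h$. Dominated
convergence in \eqref{norm} now gives $\|\psi(t)-u_+\|_{H^1}\to0$.
\end{proof}

\section{Proof of scattering}\label{sec4}

In this section $u$ is the solution with radial data satisfying \eqref{below}. Our
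goal is \eqref{decay}. We begin with two standard lemmas (compare
\cite{Farah,FG}), whose short proofs we include.

\begin{lem}[Energy trapping]\label{trapping}
The solution $u$ is global and bounded in $H^1$, and there is $\delta>0$ such that
$y(u(t))^{B-2}\le1-2\delta$ for all $t\in\R$.
\end{lem}

\begin{proof}
Let $\Phi(y)=y^2/2-y^B/B$. By \eqref{GN}, its case of equality, and the
conservation laws,
\[
\frac{\Phi(y(u(t)))}{\Phi(1)}
\le\frac{M[u_0]^{(1-s_c)/s_c}E[u_0]}{M[Q]^{(1-s_c)/s_c}E[Q]}<1.
\]
Hence the continuous function $y(u(t))$ avoids a neighborhood of $1$. It starts
below $1$, so $\sup_ty(u(t))<1$. By conservation of mass, $u$ is bounded in $H^1$,
and therefore global.
\end{proof}

For a radial weight $a=a(r)$, primes denote derivatives in $r$. For $r>0$,
\begin{equation}\label{bilap}
\Delta a=a''+\frac{N-1}ra',\qquad
\Delta^2a=a''''+\frac{2(N-1)}ra'''-\frac{(N-1)(N-3)}{r^2}\Big(\frac{a'}r-a''\Big).
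\end{equation}

\begin{lem}[Virial identity]\label{virial}
Let $a\in C^\infty([0,\infty))$ be real, with $a'(0)=0$ and $a',\dots,a''''$
bounded. Then $Z(t)=\Im\int a'\,\bar u\,\partial_ru\,dx$ satisfies
\begin{equation}\label{Z}
\frac12Z'=\int\Big(a''|\nabla u|^2-\frac14\Delta^2a\,|u|^2\Big)
-\frac1{p+1}\int\Big(\frac{p-1}2\Delta a+b\,\frac{a'}r\Big)V|u|^2.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $a'$ vanishes near $0$. The function $g=r^{(N-1)/2}u$ solves
$ig_t+g_{rr}=Ug$, where $U=\frac{(N-1)(N-3)}{4r^2}-V$. Away from the origin,
$g\in C_tH^1_r$, and $U$ is bounded by \eqref{radial}. Mollification in $r$ thus
justifies the one-dimensional momentum identity
\[
\frac12\frac d{dt}\Im\int_0^\infty a'\bar gg_r\,dr
=\int_0^\infty\Big(a''|g_r|^2-\frac14a''''|g|^2+\frac12U\,\partial_r(a'|g|^2)\Big)dr.
\]
Returning to $u$ and integrating by parts gives \eqref{Z}. In general, replace
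$a'$ by $\chi(nr)a'(r)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$
on $[1,\infty)$. For $0\le j\le3$, the $j$-th derivative of this product is
$O(r^{1-j})$ on $(0,1]$, uniformly in $n$. The integrands in \eqref{Z} are
therefore dominated by a multiple of $|\nabla u|^2+(1+r^{-2}+V)|u|^2$. By Hardy's
inequality, we may let $n\to\infty$ in the time-integrated identity.
\end{proof}

We now choose the weight. With $\epsilon$ as in Lemma \ref{potential} and $R\ge1$,
let
\begin{equation}\label{weight}
w(r)=\Big(1+\frac rR\Big)^{-\frac{1+\epsilon}2},\qquad
a'(r)=\int_0^rw^2=\frac R\epsilon\Big[1-\Big(1+\frac rR\Big)^{-\epsilon}\Big].
\end{equation}
Three features of $w$ matter. Its square is integrable, so $|Z(t)|\lesssim R$. It
is log-convex, which gives the linear error a good sign. Finally, $w^2$ decays only
slightly faster than $1/r$, so the nonlinear error costs only the factor
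$r^\epsilon$ that Lemma \ref{potential} allows. Note also that, as $w$ decreases,
\begin{equation}\label{concave}
w^2=a''\le a'/r\le1.
\end{equation}

\begin{pro}[Monotonicity formula]\label{monotone}
For all sufficiently large $R$ and all $t\in\R$,
\begin{equation}\label{mono}
\frac12Z'(t)\ge\delta\,\|\nabla(wu)\|_2^2
+\frac{(N-1)(N-3)}4\int\Big(\frac{a'}r-a''\Big)\frac{|u|^2}{r^2}.
\end{equation}
Consequently, for $N\ge3$,
\begin{equation}\label{global}
\int_{-\infty}^{+\infty}\|\nabla(wu(t))\|_2^2\,dt\lesssim R.
\end{equation}
\end{pro}

\begin{proof}
Put $v=wu$. We estimate the two integrals in \eqref{Z} in terms of $v$.

\textbf{Step 1. The linear terms.}
Integration by parts gives $\int w^2|\nabla u|^2=\int|\nabla v|^2+\int w\Delta w\,|u|^2$,
with no boundary term at $r=0$ by \eqref{radial}. Inserting $a'''=2ww'$ and
$a''''=2ww''+2(w')^2$ in \eqref{bilap}, we find
\[
w\Delta w-\frac14\Delta^2a
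=\frac12\big(ww''-(w')^2\big)+\frac{(N-1)(N-3)}{4r^2}\Big(\frac{a'}r-a''\Big).
\]
Here $ww''-(w')^2=w^2(\log w)''\ge0$. Hence the first integral in \eqref{Z} is at
least $\|\nabla v\|_2^2$ plus the last term of \eqref{mono}.

\textbf{Step 2. The nonlinear terms.}
By \eqref{concave}, $\Delta a\le Na'/r$, so that
$\frac{p-1}2\Delta a+b\frac{a'}r\le B\frac{a'}r$. With $s=r/R$, the function
\[
\frac{a'}{rw^2}-w^{p-1}
=\frac{(1+s)\big((1+s)^\epsilon-1\big)}{\epsilon s}-(1+s)^{-\frac{(1+\epsilon)(p-1)}2}
\]
is $O(s)$ for $s\le1$ and $O(s^\epsilon)$ for $s\ge1$, hence $O(s^\epsilon)$ for all
$s>0$. Since $P(v)=\int w^{p-1}V|v|^2$, we obtain
\begin{align*}
\frac B{p+1}\int\frac{a'}rV|u|^2
&\le\frac B{p+1}P(v)+CR^{-\epsilon}\|r^\epsilon V\|_{N/2}\|v\|_{2^*}^2\\
&\le\big(y(v)^{B-2}+CR^{-\epsilon}\big)\|\nabla v\|_2^2,
\end{align*}
by H\"older, \eqref{GN}, \eqref{Vbound} and Sobolev.

\textbf{Step 3. Choice of $R$.}
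From $0<w\le1$ and $|w'|\le1/R$ we get $y(v)\le y(u)+C/R$. By Lemma
\ref{trapping}, $y(v)^{B-2}+CR^{-\epsilon}\le1-\delta$ for all $t$ once $R$ is
large. This proves \eqref{mono}. If $N\ge3$, the last term of \eqref{mono} is
nonnegative by \eqref{concave}. Integrating in time and using $|Z|\lesssim R$
gives \eqref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{trapping}, $u$ is global and bounded in $H^1$. Fix one $R$ for which
\eqref{global} holds. Given a radial $\chi\in C_c^\infty(\R^N)$ with $\chi\ge0$, let
$\mu(t)=\int\chi|u(t)|^2$. By Hardy's inequality,
$\mu(t)\le C_{\chi,R}\|\nabla(wu(t))\|_2^2$, so $\mu$ is integrable on $\R$. It is
also Lipschitz, because
\begin{equation}\label{Lip}
\mu'(t)=2\Im\int\bar u\,\nabla u\cdot\nabla\chi
\end{equation}
is bounded. Therefore $\mu(t)\to0$, which is \eqref{decay}. Theorem
\ref{criterion} gives scattering as $t\to+\infty$. For $t\to-\infty$, apply this
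to the solution $\bar u(-t)$.
\end{proof}

\appendix
\section{Non-integer dimensions}\label{app}

Let $N>2$ be real. Lebesgue spaces now refer to the measure $r^{N-1}dr$ on
$(0,\infty)$, the space $H^1$ is the completion of $C_c^\infty(0,\infty)$, and
$\Delta=\partial_r^2+\frac{N-1}r\partial_r$ is the self-adjoint operator with form
domain $H^1$.

\subsection{The quoted results}

These keep their usual proofs. Hardy's inequality and \eqref{radial} are
one-dimensional estimates. They imply Sobolev's inequality, since
$|f|^{2^*}=(r^{(N-2)/2}|f|)^{4/(N-2)}|f|^2/r^2$. The Hankel transform of order
$\nu=N/2-1$ replaces the Fourier transform. The kernel of $e^{it\Delta}$ has
modulus $\frac1{2|t|}(rs)^{-\nu}|J_\nu(\frac{rs}{2|t|})|\lesssim|t|^{-N/2}$, so
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_\ell\lesssim|t|^{-N(\frac12-\frac1\ell)}\|f\|_{\ell'},
\qquad2\le\ell\le\infty.
\end{equation}
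The theorem of \cite{KT} holds on any measure space, and gives \eqref{Str}. By
Lemma \ref{potential} and $P(f)\le\|V_f\|_{N/2}\|f\|_{2^*}^2$, the embedding of
$H^1$ in $L^{p+1}(r^{N-1-b}dr)$ is compact. Weinstein's variational problem
therefore has a positive maximizer, which after rescaling is the ground state $Q$,
and \eqref{GN} follows.

The solution is given by the energy method (compare \cite[Section 3.3]{Caz}). Under
\eqref{below}, Galerkin approximations conserve mass and energy, and are bounded in
$H^1$ by the proof of Lemma \ref{trapping}. By the compact embedding, a subsequence
converges to a global weak solution with $M[u(t)]=M[u_0]$, $E[u(t)]\le E[u_0]$ and
$y(u(t))<1$. Weak solutions bounded in $H^1$ are unique: if two of them agree at a
point of $I$, then \eqref{diff}, \eqref{Vbound} and \eqref{Str}, with the pair from
Step 2 of Section \ref{sec3}, show that their difference obeys
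$\|z\|_{S(I)}\lesssim|I|^{\beta-1/2}\|z\|_{S(I)}$. Reversing time then gives
conservation of energy, and hence continuity in $H^1$.

Sections \ref{sec2}--\ref{sec4} now apply without change. They prove Theorem
\ref{criterion} and \eqref{mono} for all real $N>2$, and Theorem \ref{main} for all
real $N\ge3$.

\subsection{Proof of Theorem \ref{main} for $2<N<3$}

It remains to prove \eqref{decay}. The last term of \eqref{mono} now has the wrong
sign, and we compensate with a continuity argument in the manner of Lin and Strauss
\cite{LS}.

Since $a'/r-a''\le1-w^2\le2r/R$, that term is $O(1/R)$. Since $w\ge\frac12$ for
$r\le R$, we also have $\|u/r\|_2^2\lesssim\|\nabla(wu)\|_2^2+R^{-2}$. Integrating
\eqref{mono} thus gives $\int_0^{R^2}\|u/r\|_2^2\,dt\lesssim R$ for all large $R$.
By the pigeonhole principle, for each $L>0$ there are $T_n\to\infty$ with
$\int_{T_n-L}^{T_n}\|u/r\|_2^2\,dt\to0$. By \eqref{Lip}, it follows that
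\begin{equation}\label{intervals}
\sup_{t\in[T_n-L,T_n]}\|u(t)\|_{L^2(r\le\rho)}\to0\qquad\text{for every }\rho>0.
\end{equation}

For a small $\eta>0$, define
\[
\frac1{\ell_\pm}=\frac1{2^*}\mp\eta,\qquad\frac1{m_\pm}=\frac2N\mp2\eta,\qquad
X=L^{\ell_-}+L^{\ell_+},\qquad Y=L^{m_-}\cap L^{m_+}.
\]
On bounded subsets of $H^1$ we have $\|V_f\|_Y\lesssim1$ and
\begin{equation}\label{XY}
f\to0\text{ in }L^2_{loc}\iff\|f\|_X\to0\implies\|V_f\|_Y\to0.
\end{equation}
Indeed, $X\subset L^2_{loc}$, and convergence in $L^2_{loc}$ implies convergence in
$L^{\ell_-}$ by \eqref{radial} and Sobolev, because $2<\ell_-<2^*$. By
\eqref{Vbound} and H\"older, $V_f$ is bounded in $L^k$ for all $k$ near $N/2$, so
the last implication follows from Lemma \ref{potential} by interpolation.

H\"older's inequality gives $\|Vu\|_{\ell_\pm'}\lesssim\|V\|_Y\|u\|_X$. By Duhamel's
formula and \eqref{disp}, the bounded continuous function $\gamma(t)=\|u(t)\|_X$
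satisfies
\[
\gamma(t)\le\|e^{it\Delta}u_0\|_{\ell_-}+\int_0^tK(t-s)\|V(s)\|_Y\,\gamma(s)\,ds,
\qquad K(t)=C\min\{t^{-1+N\eta},t^{-1-N\eta}\}.
\]
Here $K\in L^1(0,\infty)$, and the first term tends to $0$ by \eqref{disp} and
density. By \eqref{XY}, for every sufficiently small $\theta>0$ the bound
$\gamma(s)\le\theta$ implies $\|K\|_{L^1}\|V(s)\|_Y\le\frac14$. Fix such a $\theta$.
Choose $L$ so that the times $s<t-L$ contribute at most $\theta/4$ to the integral.
By \eqref{intervals} and \eqref{XY}, there is then $T$ such that $\gamma\le\theta$ on
$[T-L,T]$ and $\|e^{it\Delta}u_0\|_{\ell_-}\le\theta/4$ for $t\ge T$.

If $t\ge T$ and $\gamma\le\theta$ on $[T-L,t]$, the integral inequality gives
$\gamma(t)\le3\theta/4$. By continuity, $\gamma\le\theta$ on $[T,\infty)$. As $\theta$
is arbitrarily small, $\gamma(t)\to0$. This gives \eqref{decay}, and Theorem
\ref{criterion} completes the proof. \qed

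\end{document}
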